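\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{challenge}[theorem]{Challenge}
\newtheorem{invariant}{Invariant}

\newcommand{\Fix}{\textsc{Fix}}
\newcommand{\Repair}{\textsc{Repair}}
\newcommand{\Move}{\textsc{Move}}
\newcommand{\Update}{\textsc{Update}}
\newcommand{\mavg}{m_{avg}}
\newcommand{\mmax}{m_{max}}

\title{A Simple Distributed Algorithm for Dynamic Maximal Independent Set
in Constant Amortized Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a link of a network appears or disappears, the processors should repair
their common solution quickly and with little communication. For the maximal
independent set (MIS) problem, Antaki, Liu and Solomon [ITCS'22] showed that this
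can be done deterministically in the \textsc{Congest} model with
$O(m^{2/3}\log^2 n)$ amortized messages and $O(\log^2 n)$ amortized rounds, even
if the network is disconnected and the number of edges $m$ is unknown. Their proof
uses a changing partition of the vertices by degree, local restarts that estimate
$m$, global timestamps, and a derandomized static MIS algorithm.

We give a short, self-contained proof that uses none of these. It also yields
better bounds: $O(m^{2/3})$ amortized messages and $O(1)$ amortized rounds. The
algorithm has two rules. A vertex queries its neighbors only when it no longer
knows of one in the MIS. Before a vertex joins the MIS, it makes one attempt to
bring in a batch of its neighbors instead. The parameter $m$ occurs only in the
analysis.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{dynamic} graph algorithm keeps a solution valid while edges are inserted
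and deleted. In the \emph{distributed} version of this task, the graph is also the
communication network, and the vertices carry out the repair themselves. The cost
of a repair is measured in rounds and in messages. Ideally it takes a constant
number of rounds, and no more messages than a good centralized algorithm takes
steps.

We study the maximal independent set (MIS) problem in the \emph{local wakeup}
\textsc{Congest} model, in which an update is announced only to the two endpoints
of the edge. This model makes centralized algorithms hard to imitate. They
typically compare degrees with a power of the number of edges $m$, and rebuild
part of the solution from time to time. In a network that may be disconnected, a
vertex can neither learn $m$ nor start a global rebuild.

\paragraph{Related Work for MIS.}
Against an oblivious adversary, randomization gives $O(1)$ expected rounds per
update in the distributed setting~\cite{CHK16}, and polylogarithmic update time in
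the centralized one~\cite{BDHSS19,CZ19}. Assadi, Onak, Schieber and
Solomon~\cite{AOSS18} gave a deterministic algorithm with $O(m^{3/4})$ amortized
update time. Its distributed version uses $O(m^{3/4})$ amortized messages and
$O(1)$ amortized rounds. As observed in~\cite{ALS22}, it relies on connectivity to
supply the vertices with an estimate of $m$.

The deterministic centralized bound was lowered to $O(m^{2/3})$ by Gupta and
Khan~\cite{GK21}, and independently to $O(m^{2/3}\sqrt{\log m})$ by Du and
Zhang~\cite{DZ18}. Gupta, Khan and Surendra~\cite{GKS26} recently found another
deterministic $O(m^{2/3})$ algorithm. Chen, Fan and Zhang~\cite{CFZ26} obtained
$\widetilde O(m^{5/8})$ by a randomized centralized algorithm that withstands an
adaptive adversary.

Gupta and Khan noted that distributing their algorithm directly gives only an
$O(m^{1/3})$ bound on the amortized number of rounds and of \emph{adjustments}
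(vertices entering or leaving the MIS). The work closest to ours is that of
Antaki, Liu and Solomon~\cite{ALS22}. Their main result distributes that algorithm
with $O(\log^2 n)$ amortized rounds and $O(m^{2/3}\log^2 n)$ amortized messages,
without assuming connectivity. Here $m$ is the average number of edges if updates
carry global timestamps, and the maximum number of edges otherwise.

\subsection{Our Contributions}

We reprove the main result of~\cite{ALS22} in the following stronger form.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm in the local wakeup \textsc{Congest} model that
maintains an MIS of an initially empty network under edge insertions and
deletions, with $O(1)$ amortized rounds, $O(1)$ amortized adjustments and
$O(\mavg^{2/3})$ amortized messages per update. Here $\mavg$ is the average number
of edges over the update sequence. The algorithm needs no timestamps, no
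connectivity assumption and no information about the number of edges.
\end{theorem}

Since the average number of edges is at most the maximum, this gives both versions
of \cite[Corollary~1.3]{ALS22}. It also implies the two reductions
\cite[Theorems~1.1 and~1.2]{ALS22}. These assume a static $T(n)$-round MIS
algorithm and conclude $O(T(n))$ rounds and $O(m^{2/3}T(n))$ messages;
Theorem~\ref{thm:main} meets those bounds without calling the static algorithm. We
do not treat the matching and coloring results of that paper.

The proof in~\cite{ALS22} labels the vertices as high-degree or low-degree, and
handles each combination of labels and each change of label. It corrects the
labels by restarts, which may trigger further restarts. It recomputes the solution
among high-degree vertices with a modification of the derandomized algorithm of
Censor-Hillel, Parter and Schwartzman~\cite{CPS20}. Passing from the maximum to
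the average number of edges then takes a modified algorithm and a second analysis.
Our proof has none of these parts. It consists of one potential function and one
counting argument, and it invokes no earlier result on MIS.

\subsection{Paper Organization}
Section~\ref{sec:overview} explains the ideas and their sources.
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:mis} contains the
algorithm and the entire proof.

\section{Proof Overview and Technical Challenges}\label{sec:overview}

We start from the basic algorithm of~\cite{AOSS18}. If a new edge joins two
vertices of the independent set $M$, one of them leaves. Then vertices with no
neighbor in $M$ enter, one at a time. Each entry undoes an earlier exit, so there
are $O(1)$ amortized changes, and they can be made sequentially in $O(1)$
amortized rounds. The difficulty lies in the number of messages.

\begin{challenge}
A vertex cannot afford to report every change to all its neighbors.
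\end{challenge}

We let it report only to its \emph{watchers}, the neighbors that have asked for
reports. It clears its list of watchers whenever it enters $M$. A vertex asks for
reports only when it watches no vertex of $M$, and then it asks all the neighbors
that it is not already watching.

For the analysis, divide time into phases of about $m^{1/3}$ changes. We can
afford $O(m)$ messages per phase, so the first few requests along each edge are
harmless.

\begin{challenge}
The same neighbors may ask again and again within a phase.
\end{challenge}

If a vertex asks twice in a phase, then it acquired all its present neighbors in
$M$ during that phase. Hence all such vertices \emph{together} have at most about
$m^{1/3}$ neighbors in $M$. Now suppose that a vertex $z$ is about to enter $M$
and has far more than $m^{2/3}$ watchers of this kind. Most of them have small
degree, so they include an independent set $S$ of size far above $m^{1/3}$. We put
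$S$ into $M$ instead of $z$, and evict its few neighbors. This enlarges $M$, which
pays for the exchange, and $z$ does not clear its list.

\begin{challenge}
The vertex $z$ knows neither $m$ nor the time at which the phase began.
\end{challenge}

It does not need to know them, because it can afford to try the exchange every
time. With $w$ watchers, it picks about $\sqrt w$ of them, each of degree below
$\sqrt w$, and counts their neighbors in $M$. This takes $O(w)$ messages, which is
what entering $M$ would cost anyway. The order in which past requests arrived
tells $z$ which watchers to prefer. A lazily maintained greedy coloring lets it
pick an independent set among them.

\paragraph{Sources of the Ideas.}
Charging entries to exits comes from~\cite{AOSS18}, as does inserting many
low-degree vertices while evicting few and then recursing; see
also~\cite{OSSW20}. Du and Zhang~\cite{DZ18} spend $O(m)$ work per phase of
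$m^{1/3}$ updates, and keep a high-degree vertex out of the MIS by giving it many
neighbors there. The algorithm of~\cite{CFZ26} keeps, for certain vertices, a
random list of neighbors in the MIS and acts when the list runs out. Our watches
play a similar role. They also resemble invalidation in cache protocols and
watched literals in SAT solvers~\cite{MMZZM01}. The concavity argument that ends
the proof is as in~\cite{ALS22}. What we add is the observation about repeated
requests, together with the local test that exploits it without knowing $m$.

\section{Preliminaries}\label{sec:prelim}

The network is a simple graph $G=(V,E)$ on $n$ vertices with distinct
$O(\log n)$-bit IDs. It starts with no edges. An update inserts or deletes one
edge and wakes its two endpoints; any other vertex wakes only on receiving a
message. In each synchronous round, an awake vertex may send an $O(\log n)$-bit
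message to each neighbor of its choice. As in~\cite{ALS22}, these messages may
differ, and each update is processed before the next one arrives. We never send a
message over a deleted edge, and we treat a reinserted edge as a new edge.

Fix a sequence of $K\ge1$ updates. Let $m_t$ be the number of edges after the
$t$-th update, with $m_0=0$, and put
\[
  \mavg=\frac1K\sum_{t=1}^K m_t, \qquad p_t=(m_t+1)^{2/3}.
\]
All sums over $t$ run from $1$ to $K$. An amortized cost is a total cost divided
by $K$.

We write $N(S)$ for the set of vertices with a neighbor in $S$. The algorithm
keeps an independent set $M$, initially $V$. A vertex is \emph{free} if it lies
outside $M\cup N(M)$. Thus $M$ is maximal exactly when no vertex is free.

\section{Maximal Independent Set}\label{sec:mis}

\subsection{Data Structures}

\paragraph{Watches.}
A vertex $x$ starts to \emph{watch} a neighbor $z$ by sending it a \emph{request}.
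Then $z$ replies whether it is in $M$, and it sends $x$ a \emph{notice} whenever
it enters or leaves $M$ while the watch lasts. A watch ends in only two ways: its
edge is deleted, or $z$ \emph{enters} $M$. In the second case we say that the
watch is \emph{cancelled}.

After each change to $G$ or $M$, once the notices have arrived, the following rule
is applied. It is the only source of requests.

\begin{quote}
\textbf{Request rule.} A vertex that watches no vertex of $M$ sends a request to
every neighbor that it is not watching.
\end{quote}

\begin{invariant}\label{inv:watch}
Every vertex watches some vertex of $M$ or watches all its neighbors. In
particular, every vertex knows whether it is free.
\end{invariant}

One application of the rule restores this invariant. A change can break it only at
an endpoint of the updated edge or at a recipient of a notice, and these vertices
are awake.

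\paragraph{Ranking.}
Each vertex $z$ remembers the order in which it has received requests. It ranks
its watchers by their \emph{second-to-last} request to $z$, most recent first.
Watchers that have sent only one request come last, and ties are broken by ID.

\paragraph{Colors.}
A vertex may hold a color; initially none does. An update erases the colors of its
two endpoints. When told to \emph{color itself}, a vertex asks all its neighbors
for their colors and takes the least positive integer that none of them holds.
Vertices color themselves one at a time, so we have the following.

\begin{invariant}\label{inv:color}
Vertices of the same color are nonadjacent, and the color of a colored vertex $x$
is at most $\deg(x)+1$.
\end{invariant}

\subsection{The Update Algorithm}

Let $S$ be an independent set disjoint from $M$. The operation $\Move(S)$
simultaneously \emph{evicts} the vertices of $N(S)\cap M$ from $M$ and lets the
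vertices of $S$ enter $M$. It keeps $M$ independent.

If a vertex becomes free on receiving notices of eviction, it picks one sender as
its \emph{parent} and tells it so. It remains a \emph{child} of that vertex until
it stops being free, and then it tells the parent again.

The three procedures below run sequentially, like an ordinary recursive program.
After each change to $G$ or $M$, the program waits for the notices, requests,
replies and messages to parents. All choices are resolved by ID.

\paragraph{Algorithm 1: $\Update(u,v)$,} run when the edge $(u,v)$ is inserted or
deleted.
\begin{enumerate}
\item Erase the colors of $u$ and $v$.
\item If the edge was inserted and $u,v\in M$, evict the endpoint $y$ of larger ID
  and call $\Repair(y)$.
\item If the edge was deleted and an endpoint $z$ is now free, call $\Fix(z)$. (At
  most one endpoint becomes free, since the other must be in $M$.)
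\end{enumerate}

\paragraph{Algorithm 2: $\Repair(y)$.}
While $y$ has a child, pick a child $z$ and call $\Fix(z)$.

\paragraph{Algorithm 3: $\Fix(z)$,} for a free vertex $z$.
\begin{enumerate}
\item Let $w$ be the number of watchers of $z$, and let
  $k=\lfloor\sqrt w/2\rfloor$. The first $2k^2$ watchers in the ranking are the
  \emph{candidates}. A candidate is \emph{small} if its degree is less than $k$.
\item The uncolored small candidates color themselves, one at a time.
\item\label{line:swap} If $k\ge1$ and some $k$ small candidates have the same
  color, pick one such set $S$ of $k$ vertices. If $|N(S)\cap M|\le k/2$, perform
  $\Move(S)$. We call this a \emph{swap}.
\item\label{line:enter} If no swap was made, perform $\Move(\{z\})$, which evicts
  nobody.
\item Call $\Repair(y)$ for each vertex $y$ evicted by the move, one at a time.
\end{enumerate}

The set $S$ in line~\ref{line:swap} is independent by Invariant~\ref{inv:color}.
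It is disjoint from $M$ because it consists of neighbors of the free vertex $z$.
So each call to $\Fix(z)$ itself makes exactly one move, immediately after which
$z$ is not free. Every move evicts at most half as many vertices as it brings in.

\subsection{Analysis}

The execution is a sequence of \emph{steps} of three kinds: an update (with its
eviction, if any), the coloring of one vertex, and a move. A step includes the
notices and requests that it triggers. An \emph{event} is an update, the coloring
of one vertex, or the entry of one vertex into $M$. Thus $\Move(S)$ is one step
with $|S|$ events. Let $e_t$ be the number of events in the processing of the
$t$-th update, counting the update itself.

\begin{lemma}\label{lem:events}
The processing of each update terminates, and $M$ is then an MIS. Moreover,
$\sum_t e_t\le5K$ and $\sum_t e_tp_t\le9\sum_t p_t$.
\end{lemma}

\begin{proof}
Consider the potential
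\[
  \Phi=2\,|V\setminus M|+(\text{number of uncolored, non-isolated vertices}),
\]
which is nonnegative and initially zero. An update step raises $\Phi$ by at most
$4$. A coloring lowers it by $1$, and $\Move(S)$ lowers it by at least
$2(|S|-|S|/2)=|S|$. So each update leads to finitely many moves, and hence to
finitely many calls.

We show that no vertex is free at the end. A vertex freed by a deletion is passed
to $\Fix$ at once. Otherwise a vertex $x$ can become free only in a step with
evictions. It is not itself evicted in that step, since an evicted vertex has a
neighbor in the new set $M$. So $x$ had a neighbor in $M$ before the step, and it
watched one by Invariant~\ref{inv:watch}. That neighbor was evicted, so $x$
receives a notice and picks a parent $y$. A call to $\Repair(y)$ follows, and it
cannot return until $x$ has stopped being free. Hence $M$ ends up maximal.

Let $\Phi_t$ be the potential after the $t$-th update has been processed. The
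first paragraph gives
\[
  e_t\le5+\Phi_{t-1}-\Phi_t,
\]
and summing gives $\sum_t e_t\le5K$.

For the weighted sum, note that $\Phi_t\le4m_t$. Indeed, each vertex outside the
MIS has its own edge to the MIS, and at most $2m_t$ vertices are non-isolated.
Also, $m_t\le m_{t-1}+1$ gives $p_{t-1}/p_t\ge(m_{t-1}+1)/(m_{t-1}+2)$, that is,
$p_t-p_{t-1}\le p_t/(m_{t-1}+2)$. Summation by parts now yields
\[
  \sum_t(\Phi_{t-1}-\Phi_t)\,p_t
  =\sum_t\Phi_{t-1}(p_t-p_{t-1})-\Phi_Kp_K
  \le4\sum_t p_t .
\]
Therefore $\sum_t e_tp_t\le9\sum_t p_t$.
\end{proof}

Let $C$ be the total number of cancelled watches. The next lemma gives the details
of the communication and reduces the theorem to a bound on $C$.

\begin{lemma}\label{lem:cost}
The algorithm uses $O(K)$ adjustments, $O(K)$ rounds, and $O(C+\sum_t e_tp_t)$
messages of $O(\log n)$ bits.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:events} there are $O(K)$ events. Hence there are $O(K)$
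evictions, adjustments and calls. We go through the kinds of communication. Each
message holds a type and $O(1)$ IDs, degrees, colors or counts.

\emph{Updates and watches.} The endpoints of a new edge exchange their IDs and
statuses in one round. After any change, the notices, requests, replies and
messages to parents take one round each. A watch accounts for at most six
messages: the request, the reply, one notice of eviction, two messages to a parent
chosen on that notice, and one notice of entry. There is no second notice of
eviction, because an entry would come first and cancel the watch. A watch that is
never cancelled lasts as long as its edge, so there are at most two such watches
per inserted edge. The total is $O(C+K)$ messages.

\emph{Colorings.} Each takes $O(1)$ rounds and $O(k)$ messages. During the $t$-th
update we have $k\le\sqrt{m_t}\le p_t$, so this is $O(p_t)$ messages per event.

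\emph{Choosing and making a move.} First $z$ asks the candidates for their degrees
and colors. To find $|N(S)\cap M|$, it has the vertices of $S$ contact all their
neighbors. Each contacted vertex of $M$ answers exactly one sender, and each
vertex of $S$ tells $z$ how many answers it got. The decision to swap travels back
along the same edges, and all the affected vertices change status in the same
round. All this takes $O(1)$ rounds. It takes $O(k^2)$ messages, since $S$ has $k$
vertices of degree less than $k$. If a swap is made, this is $O(k)=O(p_t)$ for
each of its $k$ entries. Otherwise it is $O(1)$ for each of the $w\ge4k^2$ watches
that $z$ cancels.

\emph{Passing control.} A parent is adjacent to its children. After a swap, $z$
hands control to each vertex of $S$ in turn, which hands it to each evicted vertex
that answered it. Each vertex stores its own part of the recursion stack. The cost
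is $O(1)$ rounds and messages per call or entry.
\end{proof}

\subsection{Bounding the Number of Cancellations}

For the analysis only, we divide the steps into consecutive \emph{phases}. If the
graph has $m$ edges just before a phase, let $h=(m+1)^{1/3}$. The phase ends with
the first step that brings its number of events to $h$ or more; the last phase may
be incomplete. A phase contains at most $\lceil h\rceil$ updates, and has the
following properties.
\begin{itemize}
\item[(P1)] Before any one of its steps, the phase has had fewer than $h$ events.
\item[(P2)] At most $m+\lceil h\rceil\le2h^3$ edges are ever present during the
  phase.
\item[(P3)] If an event of the phase belongs to the $t$-th update, then
  $m_t+1\ge\max\{1,h^3-\lceil h\rceil\}\ge h^3/3$, and so $h^2\le3p_t$.
\end{itemize}

Call a watcher $x$ of $z$ \emph{repeated} if its last two requests to $z$ were
both sent in the current phase. The ranking at $z$ puts all repeated watchers
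ahead of all the others, wherever the phase began. The next lemma is the heart of
the proof.

\begin{lemma}\label{lem:key}
Suppose that $z$ enters $M$ in line~\ref{line:enter} of $\Fix(z)$ with $k\ge2h$,
where $h$ is the parameter of the phase containing this move. Then, just before
the move, at least half of the watchers of $z$ are not repeated.
\end{lemma}

\begin{proof}
Suppose not. Since $2k^2\le w/2$, all the candidates are then repeated. We show
that $\Fix(z)$ would have made a swap.

By (P2), the degrees sum to at most $4h^3<k^3$, so fewer than $k^2$ vertices have
degree $k$ or more. Hence more than $k^2$ candidates are small. By
Invariant~\ref{inv:color} their colors lie in $\{1,\dots,k\}$, so some $k$ of them
have the same color. Thus line~\ref{line:swap} picks a set $S$.

Let $y\in M$ be adjacent to some $x\in S$. We claim that an earlier step of this
phase inserted the edge $(x,y)$ or brought $y$ into $M$. Let $s_1<s_2$ be the
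steps in which $x$ sent its last two requests to $z$; both lie in this phase. At
the end of $s_1$, the vertex $x$ watched all its neighbors. If the claim failed,
then from that moment on $y$ would have been in $M$ and watched by $x$ without
interruption. The request rule would then have kept $x$ from sending a request in
$s_2$. This proves the claim.

The claim assigns an earlier event of the phase to each $y\in N(S)\cap M$.
Different vertices get different events, because $S$ is disjoint from $M$. By
(P1), $|N(S)\cap M|<h\le k/2$. So line~\ref{line:swap} makes a swap, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:cancel}
$C=O(\sum_t e_tp_t)$.
\end{lemma}

\begin{proof}
Fix a phase, with parameter $h$ and $e$ events. Only entries cancel watches, and
we distinguish three kinds of entries.
\begin{itemize}
\item A vertex that enters by a swap has degree less than $k$. By (P2),
  $k\le\sqrt{2h^3}/2\le h^2$, so it cancels at most $h^2$ watches.
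\item A vertex that enters in line~\ref{line:enter} with $k<2h$ cancels
  $w<4(k+1)^2\le36h^2$ watches.
\item For each remaining entry, Lemma~\ref{lem:key} shows that at least half of
  the cancelled watches belong to watchers that are not repeated. Fix an edge and
  a direction on it. There is a request between any two cancellations, so from the
  third cancellation of the phase onward the watcher is repeated. By (P2), the
  phase therefore has at most $2\cdot2\cdot2h^3=8h^3$ cancellations whose watcher
  is not repeated. So the remaining entries together cancel at most $16h^3$
  watches.
\end{itemize}
The phase thus has at most $36h^2e+16h^3$ cancellations. In a complete phase
$e\ge h$, so this is at most $52h^2e$. In an incomplete last phase, the term
$16h^3$ is at most $16(K+1)$. Summing over the phases and using (P3), we get
\[
  C\le156\sum_t e_tp_t+16(K+1).
\]
The lemma follows, since $e_tp_t\ge1$ for every $t$.
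\end{proof}

\subsection{The Bound in Terms of the Average Number of Edges}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:events} the algorithm maintains an MIS. By Lemma~\ref{lem:cost}
it uses $O(K)$ rounds and adjustments. By Lemmas~\ref{lem:events}, \ref{lem:cost}
and~\ref{lem:cancel} it sends $O(\sum_t p_t)$ messages. The function $x^{2/3}$ is
concave, so
\[
  \frac1K\sum_t p_t=\frac1K\sum_t(m_t+1)^{2/3}\le(\mavg+1)^{2/3}.
\]
The graph starts empty, so at least half of the updates are insertions, and
$\mavg\ge1/2$. The right-hand side is therefore $O(\mavg^{2/3})$.
\end{proof}

\end{document}
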